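\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Bf}{\mathbf{f}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Nm}{\mathrm{Nm}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{The Sharp Constant for the Gap in\\ Warning's Second Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A system of polynomial equations over a finite field, with more
variables than its total degree, has many solutions as soon as it has
one. The smallest possible number is attained only when the solutions
form a linear space. In this paper we ask how many there must be
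otherwise.

Let $q=p^h$ with $p$ prime, and let $\Bf=(f_1,\ldots,f_r)$ be a system
of polynomials in $\F_q[x_1,\ldots,x_n]$. We fix positive integers
$d_i\ge\deg f_i$ and put $d=d_1+\ldots+d_r$. By a linear space we mean
any coset of a vector subspace. Since the $d_i$ are only upper bounds,
we may restrict $\Bf$ to a linear space without changing $d$. We write
\[Z:=\{\x\in\F_q^n:\Bf(\x)=0\},\qquad N:=\# Z,\qquad
\cN(S):=\#(Z\cap S).\]

Following work of Chevalley \cite{Chev}, it was proved by Warning
\cite{Warn} that $N\ge q^{n-d}$ whenever $Z$ is non-empty, and by Ax
\cite{Ax} that
\begin{equation}\label{ax}
q\mid N\qquad(n>d).
\end{equation}
Heath-Brown \cite[Theorem 1]{HB} deduced from (\ref{ax}) that parallel
linear spaces $L_1,L_2$ of dimension $d$ satisfy
\begin{equation}\label{par}
\cN(L_1)\equiv\cN(L_2)\pmod q.
\end{equation}
He used this to show that Warning's bound is followed by a gap
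\cite[Theorem 2]{HB}. If $n>d$ and $q\ge4$, and $Z$ is neither empty
nor a linear space, then
\begin{equation}\label{hb}
N\ge 2q^{n-d}.
\end{equation}
For homogeneous systems he also obtained the factor $q/(n+2-d)$ in
place of $2$. Leep and Petrik \cite{LP} extended (\ref{hb}) to $q=3$,
where they showed it to be sharp, and refined the estimates for $q=2$
and for homogeneous systems. The case $n=d$ has been studied by Clark,
Genao and Saia \cite{CGS}.

We shall show that, when $q$ is not prime, the factor $2$ in
(\ref{hb}) can be replaced by the optimal factor $q-1$, with at most
two explicit exceptions for $Z$. To describe these let $q$ be odd, let
$\chi$ be the quadratic character of $\F_q$, and fix a non-square
$\nu$. For $\ep=\pm1$ the set
\[S_\ep:=\{y\in\F_q:\chi(y^2-\nu)=\ep\}\]
has $(q-\ep)/2$ elements. We call $Z$ {\em exceptional} if $q$ is odd
and some invertible affine transformation of $\F_q^n$ takes $Z$ to one
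of the two sets
\[S_\ep\times\{0\}^{d-1}\times\F_q^{n-d}.\]

\begin{theorem}\label{main}
Suppose that $q$ is not prime and that $n\ge d$. Let $Z$ be non-empty,
and not a linear space of dimension $n-d$. Then
\begin{equation}\label{sharp}
N\ge(q-1)q^{n-d}
\end{equation}
unless $Z$ is exceptional. In particular (\ref{sharp}) holds in each
of the following cases:
\begin{enumerate}
\item[(i)] $q$ is even;
\item[(ii)] $\max d_i<(q-1)/2$;
\item[(iii)] $Z$ is not contained in a linear space of dimension
$n+1-d$.
\end{enumerate}
\end{theorem}
Thus, over any field of non-prime order, $N/q^{n-d}$ can take no value
below $q-1$ other than $0$, $1$ and, for odd $q$, possibly
$(q\pm1)/2$.

Two examples show the limits to such results. For any $n\ge d\ge2$
the system
\[x_1x_2-1=x_3=\ldots=x_d=0\]
has exactly $(q-1)q^{n-d}$ solutions, so that (\ref{sharp}) cannot be
improved. Secondly, let $q=p\ge5$, let $A\subseteq\F_p$ be arbitrary,
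and let $g$ be the polynomial of degree at most $p-1$ which is $0$ on
$A$ and $1$ elsewhere. Then
\[g(x_1)+x_2^{p-1}+\ldots+x_{p-1}^{p-1}\]
is a sum of $p-1$ terms, each $0$ or $1$, and vanishes only when they
all do. Here $d=p-1$ and $N=(\# A)p^{n-d}$. Hence Theorem \ref{main}
is false for prime fields.

We have not been able to decide whether exceptional sets actually
occur for non-prime $q$, when some $d_i$ is at least $(q-1)/2$. The
difficulty is that $S_\ep$ is the image of a conic $y^2-\nu=\beta w^2$
under a projection which is exactly two-to-one. Sums over $S_\ep$
therefore agree, up to a factor $2$, with sums over a genuine zero
set.

Our next result shows that, for given $d$, the bound (\ref{sharp})
holds without exception over all but finitely many finite fields,
including those of prime order.
\begin{theorem}\label{prime}
For every $d$ there is a constant $C(d)$, independent of $n$, with the
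following property. If $q>C(d)$ and $n\ge d$, and if $Z$ is neither
empty nor a linear space of dimension $n-d$, then
$N\ge(q-1)q^{n-d}$.
\end{theorem}
This should be compared with the lower bound
$q^{n+1-d}-C(n,d)q^{n+1/2-d}$ in \cite[Corollary 1]{HB}. The geometric
assertions of that corollary, which are stated there for $q$ large in
terms of $n$ and $d$, can now be proved for all $q$.
\begin{theorem}\label{geom}
Let $q$ be arbitrary, let $n\ge d$, and suppose that $Z$ is non-empty.
Then the variety $\Bf=0$ contains an absolutely irreducible
subvariety, defined over $\F_q$, of dimension $D\ge n-d$. Unless $Z$
is a linear space of dimension $n-d$ we may take $D\ge n+1-d$.
\end{theorem}
The first of these inequalities was conjectured in \cite{HB}.

The main work lies in the case $n=d$. Here we use the twisted Cartier
operator from the theory of Frobenius splittings \cite[\S1.3]{BK},
whose connection with the Chevalley--Warning argument was exploited by
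Knutson \cite{Kn}. The resulting identities, in Lemma \ref{cartier},
are weighted versions of the classical congruence between a point
count and the norm of a Hasse invariant; see Katz \cite{Katz}. We use
them to constrain the Hilbert function of $Z$. A theorem of Couvreur
\cite{Cou} then places most of $Z$ on a line or a conic.

\section{Proofs}

Theorem \ref{main} will be deduced from two lemmas.
\begin{lemma}\label{boundary}
Let $q$ be non-prime and $n=d$. If $2\le N\le q-2$ then $Z$ is
exceptional.
\end{lemma}
\begin{lemma}\label{lift}
Let $n\ge d$ and $q\ge4$, with $q\ge9$ if $q$ is odd. Suppose that
$Z\cap L$ is exceptional in $L$ for every $d$-dimensional linear space
$L$ with $2\le\cN(L)\le q-2$. If $0<N<(q-1)q^{n-d}$ then $Z$ is
exceptional or is a linear space of dimension $n-d$.
\end{lemma}

For non-prime $q$ the first lemma supplies the hypothesis of the
second, and the main assertion of the theorem follows. Cases (i) and
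(iii) are then clear. For (ii) we note that an exceptional set
contains at least $(q-1)/2$ points of a certain line, but not the
whole line. Some $f_i$ must therefore have degree at least $(q-1)/2$.
\bigskip

We prove Lemma \ref{lift} by induction on $k=n-d$, the case $k=0$
being the hypothesis. Let $k\ge1$ and $\mu=N/q^k$, so that
$0<\mu<q-1$. We use a standard second moment calculation. A random
linear space $L$ of dimension $e<n$ contains a given point with
probability $q^{e-n}$, and two given points with probability less than
$q^{2(e-n)}$. Hence $\cN(L)$ has mean $Nq^{e-n}$, and its variance is
less than its mean. The mean is the same in every parallel class.
Consequently there is a parallel class within which the variance is
less than $Nq^{e-n}$.

Fix such a class $\mathcal{L}$ for $e=d$, and let $\tau$ be the least
value of $\cN(L)$ on $\mathcal{L}$. Then $\tau\le\mu<q-1$, so that
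$\tau$ is $0$, $1$ or $(q\pm1)/2$. By (\ref{par}) we have
$(\cN(L)-\tau)(\cN(L)-\tau-q)\ge0$ throughout $\mathcal{L}$. On
averaging we see that the variance is at least
$(\mu-\tau)(\tau+q-\mu)$. Thus $\xi=\mu-\tau$ satisfies
\[\xi(q-1-\xi)<\tau,\qquad 0\le\xi<q-1-\tau.\]
This shows that $\tau\ne0$. Moreover, if $\xi\ge1$ then concavity
would give $\xi(q-1-\xi)\ge\min\{q-2,\tau(q-1-\tau)\}\ge\tau$. We
conclude that
\[\tau\le\mu<\tau+1.\]
If $\tau=1$ then (\ref{hb}) shows that $Z$ is a linear space,
necessarily of dimension $k$. We may therefore suppose that $q\ge9$ is
odd and that $\tau=(q-\ep)/2$.

We claim that $\mu=\tau$, for which it suffices to show that $\mu$ is
an integer. When $k=1$ this is (\ref{ax}). When $k\ge2$ we take
$e=n-1$ above. We obtain $q$ parallel hyperplanes $H$ for which
$Y(H)=\cN(H)/q^{k-1}$ has mean $\mu$ and variance less than $\mu/q$.
If $Y(H)<q-1$ then, by induction, $Z\cap H$ is a union of exactly
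$Y(H)$ parallel linear spaces of dimension $k-1$. Suppose that $H$ and
$H'$ are both of this kind. Two vector subspaces of equal dimension
have a common complement, so there are parallel $d$-dimensional spaces
$L\subseteq H$ and $L'\subseteq H'$ with $\cN(L)=Y(H)$ and
$\cN(L')=Y(H')$. Then (\ref{par}) yields $Y(H)=Y(H')$.

It follows that $Y$ takes just one value $\tau'$ below $q-1$, and that
$\tau'$ is an integer with $\tau'\le\tau$. If $\mu$ is not an integer
then $Y(H)\ge q-1$ for some $H$, whence
$\mu-\tau'\ge(q-1-\tau)/q$. Since $(Y-\tau')(Y-q+1)\ge0$, the variance
of $Y$ is then at least
\[(\mu-\tau')(q-1-\mu)\ge\frac{(q-1-\tau)(q-2-\tau)}{q}
\ge\frac{(q-3)(q-5)}{4q}.\]
For $q\ge9$ this is at least $(q+3)/(2q)>\mu/q$. This contradiction
proves the claim.

Every member of $\mathcal{L}$ therefore contains exactly $\tau$ zeros.
Choose coordinates $(\x,\bc)\in\F_q^d\times\F_q^k$ in which these
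spaces are given by fixing $\bc$. By hypothesis the fibres of $Z$ take
the form
\[Z_{\bc}=\{\bb(\bc)+y\bv(\bc):y\in S_\ep\},\qquad\bv(\bc)\ne0.\]
If $g(\x)$ has degree $j$ then
\[\sum_{\x\in Z_{\bc}}g(\x)=\sum_{\x\in\F_q^d}g(\x)
\prod_{i=1}^r\bigl(1-f_i(\x,\bc)^{q-1}\bigr)\]
is a polynomial in $\bc$ of degree at most $j$, since only monomials
of degree at least $d(q-1)$ in $\x$ survive the summation. Now
$\tau\ne0$ in $\F_q$ and $S_\ep=-S_\ep$, while
\[\sum_{y\in S_\ep}y^2=\frac12\sum_{y\in\F_q}y^2
\bigl(1+\ep(y^2-\nu)^{(q-1)/2}\bigr)=-\frac{\ep\nu}{4}\ne0.\]
The case $j=1$ shows that $\bb(\bc)$ has degree at most $1$, and after
a change of variables we may take $\bb=0$. The case $j=2$ then shows
that $\bv(\bc)\bv(\bc)^T$ is given by a symmetric matrix of
polynomials of degree at most $2$. Its $2\times2$ minors vanish on
$\F_q^k$ and have degree less than $q$, so they vanish identically. By
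unique factorization the matrix is $\rho\,\bw\bw^T$, where $\rho$ is a
polynomial of degree at most $2$ and $\bw$ is a vector of polynomials
of degree at most $1$. Since $\bv(\bc)\ne0$, each value $\rho(\bc)$ is
a non-zero square. However a non-constant polynomial of degree at most
$2$ takes at least $(q+1)/2$ values. Thus $\rho$ is constant, and we
may take $\rho=1$. Then $\bv(\bc)=\pm\bw(\bc)$, and
\[Z=\{(y\bw(\bc),\bc):y\in S_\ep,\ \bc\in\F_q^k\}.\]

If $\bw$ is constant then $Z$ is exceptional, as required. If not,
there is a vector $\bc_1$ for which $\bw(s\bc_1)=\bw_0+s\bw_1$ with
$\bw_1\ne0$. This is non-zero for all $s\in\F_q$, so $\bw_0$ and
$\bw_1$ are linearly independent. Take a linear form $\ell$ with
$\ell(\bw_0)=1$ and $\ell(\bw_1)=0$. The $d$-dimensional space
$\bc=\ell(\x)\bc_1$ then meets $Z$ in precisely the points
$(y\bw_0+y^2\bw_1,y\bc_1)$ with $y\in S_\ep$. These $\tau$ points are
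not collinear, contrary to our hypothesis. Lemma \ref{lift} follows.
\bigskip

Lemma \ref{boundary} needs some preparation, throughout which $n=d$.
Let $K=\overline{\F}_p$, and let $P_j$ be the space of polynomials in
$K[x_1,\ldots,x_n]$ of degree at most $j$. Writing
$\mathbf{1}=(1,\ldots,1)$ and $F=f_1\cdots f_r$, we define
\[\cC\Bigl(\sum_{\ba}c_{\ba}\x^{\ba}\Bigr):=
\sum_{\bb}c_{p\bb+(p-1)\mathbf{1}}^{1/p}\,\x^{\bb},\qquad
\phi(g):=\cC(F^{p-1}g).\]
These maps are additive, and $\cC(Gg^p)=\cC(G)g$. Since $\deg F\le n$
we have
\[\phi(Gg^p)=\phi(G)g,\qquad\phi(P_j)\subseteq P_{[j/p]}.\]
Put $Q=q/p$ and $\sigma=(-1)^{n+r}$. We then have $K$-linear
functionals
\[\lambda(g):=\phi(g)^p\quad(g\in P_{p-1}),\qquad
M(g):=\sigma\,\phi^{h-1}(g)^Q\quad(g\in P_{Q-1}),\]
in terms of which we can evaluate the sums
$\Lambda(g):=\sum_{\z\in Z}g(\z)$.

\begin{lemma}\label{cartier}
Let $n=d$ and $h\ge1$. Provided that the argument of $\Lambda$ has
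degree at most $q-2$, we have
\begin{align}
\Lambda(Gg^p)&=M(\phi(G)g)^p,\label{i1}\\
\Lambda(Gg^p)&=\lambda(G)M(g)^p\qquad(G\in P_{p-1}),\label{i2}\\
\Lambda\Bigl(\prod_{i=0}^{h-1}g_i^{p^i}\Bigr)&=
\sigma\prod_{i=0}^{h-1}\lambda(g_i)^{p^i}\qquad(g_i\in P_{p-1}).
\label{i3}
\end{align}
\end{lemma}
To prove this, let $g\in P_{q-2}$ and expand the product in
\[\Lambda(g)=\sum_{\x\in\F_q^n}g(\x)\prod_{i=1}^r
\bigl(1-f_i(\x)^{q-1}\bigr).\]
A monomial sums to $(-1)^n$ if all its exponents are positive
multiples of $q-1$, and to zero otherwise. Terms omitting some $f_i$
have degree less than $n(q-1)$, and contribute nothing. The remaining
term has degree less than $(n+1)(q-1)$. Hence $\Lambda(g)$ is $\sigma$
times the coefficient of $(x_1\cdots x_n)^{q-1}$ in $F^{q-1}g$. By
induction on $i$ we have $\phi^i(g)=\cC^i(F^{p^i-1}g)$, and
$\phi^h(g)$ is constant. Thus $\Lambda(g)=\sigma\phi^h(g)^q$. All
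three formulae now follow from the rule $\phi(Gg^p)=\phi(G)g$.

For a finite non-empty set $E\subset K^n$ let $H_E(j)$ be the
dimension of the space of functions on $E$ induced by $P_j$, and let
$s(E)$ be the least $j$ with $H_E(j)=\# E$. If $H_E(j+1)=H_E(j)$ then
this space is closed under multiplication by each $x_i$, and so
contains every function on $E$. Hence
\begin{equation}\label{hilb}
H_E(j)<H_E(j+1)\quad(0\le j<s(E)),\qquad\# E\ge s(E)+1.
\end{equation}
The next lemma is the key to the argument.

\begin{lemma}\label{reg}
Let $n=d$, let $p$ be odd and $h\ge2$, and suppose that $\lambda$ does
not vanish identically on $P_{p-2}$. Let $\gamma\in P_c$, and assume
that the set $E=\{\z\in Z:\gamma(\z)\ne0\}$ has at least two elements.
Then
\[s(E)\ge\begin{cases}(q-p)/2,&c=0,\\ (q-p)/2-1,&c=1,\\
(q-3p)/2,&c=2.\end{cases}\]
\end{lemma}
For the proof we choose $\omega\in P_{p-2}$ with $\lambda(\omega)=1$.
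By (\ref{i2}) we have $M(g)^p=\Lambda(\omega g^p)$ for every
$g\in P_{Q-1}$. Thus $M(g)$ depends only on the values of $g$ on $Z$.

Let $\delta=1$ if $c=1$, and $\delta=0$ otherwise. Let $J=(Q-1)/2$ if
$c\le1$, and $J=(Q-3)/2$ if $c=2$. Put $s=s(E)\ge1$ and
$j=[(s+\delta)/p]$, so that $j<s$. We have to show that $j\ge J$, and
we suppose on the contrary that $j\le J-1$. For $G\in P_s$ and
$g\in P_{j+1}$ the degree of $G(\gamma g)^p$ is then at most
\[(jp+p-1-\delta)+p(c+j+1)\le p(2J+c)-1-\delta\le q-2.\]
It therefore follows from (\ref{i1}) that
\[\sum_{\z\in E}G(\z)\gamma(\z)^pg(\z)^p=M(\gamma\,\phi(G)\,g)^p,
\qquad\phi(G)\in P_j.\]
Consider those $g\in P_{j+1}$ for which $M(\gamma ug)=0$ for all
$u\in P_j$. Here $\gamma ug\in P_{Q-1}$, and only the values of $u$ on
$E$ matter. Such $g$ therefore form a subspace of codimension at most
$H_E(j)$. On the other hand $G$ can be any function on $E$, so the
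last display shows that every such $g$ vanishes on $E$. Hence
$H_E(j+1)\le H_E(j)$. This contradicts (\ref{hilb}), and Lemma
\ref{reg} is proved.

We shall combine this with the following part of a theorem of Couvreur
\cite[Theorem 3.8]{Cou}.
\begin{lemma}\label{cou}
Let $k\ge2$, and let $E\subset K^n$ satisfy $s(E)>k$ and $\# E<3k$.
Then $E$ has $k+2$ points on a line, or $2k+2$ points on a plane
conic, which may be reducible.
\end{lemma}
\bigskip

We can now prove Lemma \ref{boundary}. Let $h\ge2$ and
$2\le N\le q-2$. We call $t\in P_1$ {\em separating} if it is
injective on $Z$. Such polynomials exist because $K$ is infinite, and
they remain separating when a constant is added. For any separating
$t$ we claim that
\begin{enumerate}
\item[(A)] $\lambda(t^a)\ne0$ for some $a$ with $0\le a\le p-2$; and
\item[(B)] $\lambda(t^a)\ne0$ for some $a$ with $1\le a\le p-1$.
\end{enumerate}
Indeed, if $1\le j\le q-2$ then, among the $h$ digits of $j$ to base
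$p$, there is one in each of these ranges. Were (A) or (B) to fail,
(\ref{i3}) would give $\Lambda(t^j)=0$ for all such $j$. Since $t$
takes between $1$ and $q-2$ non-zero values on $Z$, each exactly once,
this is impossible by Vandermonde's determinant.

If $p=2$ then (A) says that $\lambda(1)\ne0$, and
$t-\lambda(t)/\lambda(1)$ violates (B). Thus $p$ is odd, and (A) shows
that Lemma \ref{reg} is available. We also observe that
\begin{enumerate}
\item[(C)] no $\gamma\in P_{Q-2}$ vanishes at all points of $Z$ but
one.
\end{enumerate}
For if $\z_0$ were that point, (\ref{i2}) would give
$G(\z_0)\gamma(\z_0)^p=\lambda(G)M(\gamma)^p$ for all $G\in P_{p-1}$.
Taking $G=1$ shows that $M(\gamma)\ne0$. A separating $t$ with
$t(\z_0)=0$ then violates (B).

Our first task is to show that $Z$ lies on a non-singular conic or on
a union of at most two lines. We call such a curve {\em small}. Any
small curve is cut out by elements of $P_2$.

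Suppose that $q\ne9$, so that $Q\ge5$, and put $k=(q-p)/2-1\ge9$.
Lemma \ref{reg} gives $s(Z)>k$, and $N\le q-2<3k$. By Lemma \ref{cou}
there are either $2k+2=q-p$ points of $Z$ on a small curve, or $k+2$
on a line $L$. In the latter case we may assume that
$E=Z\setminus L$ is non-empty. There is a $\gamma\in P_1$ vanishing on
$L$ and nowhere on $E$. Thus $\# E\ge2$ by (C), and $s(E)>k-1$ by
Lemma \ref{reg}. Since $\# E\le q-k-4<2k$, Lemma \ref{cou} with $k-1$
in place of $k$ produces $k+1$ collinear points in $E$. So in either
case some small curve $\Gamma$ contains at least $q-p$ points of $Z$,
and misses at most $p-2$. Choose $\gamma\in P_2$ vanishing on $\Gamma$
and nowhere on $Z\setminus\Gamma$. If $Z\setminus\Gamma$ were
non-empty then, by (C), Lemma \ref{reg} and (\ref{hilb}), it would
have more than $(q-3p)/2\ge p$ elements. Hence $Z\subseteq\Gamma$.

When $q=9$ we argue directly. By (\ref{i2}) the functions on $Z$
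induced by the kernel of $\lambda$ in $P_2$ are orthogonal to the
cubes of those induced by $P_1$. This gives
$H_Z(2)-1+H_Z(1)\le N\le7$. Lemma \ref{reg} shows that $s(Z)\ge3$,
whence $H_Z(1)<H_Z(2)$. Thus either $H_Z(1)=2$ and $Z$ is collinear,
or $H_Z(1)=3$ and $H_Z(2)\le5$, in which case $Z$ lies on a plane
conic. This completes the first task.

We next rule out a non-singular conic $\Gamma$. In its plane we may
choose affine coordinates $t,t'\in P_1$ in which $\Gamma$ is $t'=t^2$
or $tt'=1$. In both cases $t$ is separating. We shall find
$G\in P_{p-2}$, $G^*\in P_{p-1}$, and $T\in P_1$ injective on
$\Gamma$, such that
\[GT^p=G^*\ \mbox{ on }\Gamma,\qquad
(\lambda(G),\lambda(G^*))\ne(0,0).\]
For $t'=t^2$ we take $a$ from (A) and use $G=t^a$ and $T=t$, noting
that $t^{a+p}$ is induced by an element of $P_{p-1}$. For $tt'=1$ we
take $a$ from (B). We then use $(G,T,G^*)=(t^a,t',(t')^{p-a})$ if
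$a\le p-2$, and $(t',t,t^{p-1})$ if $a=p-1$. For $g\in P_{Q-2}$ it now
follows from (\ref{i2}) that
\[\lambda(G)M(Tg)^p=\Lambda(GT^pg^p)=\Lambda(G^*g^p)
=\lambda(G^*)M(g)^p.\]
Thus $M(\ell g)=0$, where
$\ell=\lambda(G)^{1/p}T-\lambda(G^*)^{1/p}$ has at most one zero on
$\Gamma$. By (\ref{i1}) we deduce that $\Lambda(U\ell^p)=0$ for all
$U\in P_{q-p-2}$. However $P_{q-p-2}$ induces $2(q-p-2)+1\ge q-2$
consecutive powers of $t$ on $\Gamma$, including $t^0$, and hence
induces every function on $Z$. So $\ell$ vanishes on $Z$, which is
impossible since $N\ge2$.

Now suppose that $Z$ lies on the union of two lines $L$ and $L'$, but
on neither separately. Then $E=Z\setminus L$ and $E'=Z\setminus L'$
are disjoint and non-empty. Choose $\ell\in P_1$ vanishing on $L$ and
nowhere on $E$, and choose $\ell'$ similarly. Since $\ell\ell'$
vanishes on $Z$, we see from (\ref{i2}) that
\begin{equation}\label{two}
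\lambda(\ell G)M(\ell'g)^p=0\qquad(G\in P_{p-2},\ g\in P_{Q-3}).
\end{equation}
Assume for the moment that $\lambda(\ell G)=0$ for all
$G\in P_{p-2}$. If $0\le j\le q-Q-2$ then the digit of $j$
corresponding to $Q=p^{h-1}$ is at most $p-2$. Hence (\ref{i3}) gives
$\Lambda(t^j\ell^Q)=0$ for these $j$ and any separating $t$, so that
$\# E\ge q-Q$ by Vandermonde's determinant. But (C), Lemma \ref{reg}
and (\ref{hilb}) give $\# E'\ge(q-p)/2\ge Q-1$, and we reach the
contradiction $N\ge q-1$.

It therefore follows from (\ref{two}) that $M(\ell'g)=0$ for all
$g\in P_{Q-3}$. By (\ref{i1}) we then have $\Lambda(U(\ell')^p)=0$ for
all $U\in P_{q-2p-1}$. Thus $s(E')\ge q-2p$ and $\# E'\ge q-2p+1$. By
symmetry the same holds for $E$. Since $q\ge p^2\ge4p-3$ we find that
$N\ge2q-4p+2\ge q-1$, which is again a contradiction.

We have now shown that $Z$ is collinear. Making an affine change of
variables over $\F_q$ at the outset, we may assume that
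$Z=S\times\{0\}^{n-1}$. Put
\[u(X):=\sum_{i=0}^{p-1}\lambda(x_1^i)X^{p-1-i}\in\F_q[X],\]
and let $\Nm$ be the norm from $\F_q$ to $\F_p$. By (\ref{i3}), the
characteristic function of $S$ takes at $b\in\F_q$ the value
\[\sum_{a\in S}\bigl(1-(b-a)^{q-1}\bigr)
=N-\sum_{j=0}^{q-1}\Lambda(x_1^j)b^{q-1-j}
=\kappa-\sigma\Nm(u(b)),\]
where $\kappa$ is independent of $b$. (The term $j=q-1$, to which
(\ref{i3}) does not apply, affects only $\kappa$.) Thus $\Nm(u(b))$
takes one value on $S$ and a different value on the complement of $S$.
Both sets have at least two elements.

We appeal to Weil's bound \cite[Theorem 5.41]{LN}. Let $\psi$ be a
character of $\F_p^*$ of order $m>1$, so that $\psi\circ\Nm$ also has
order $m$. If $u$ has $R$ distinct roots in $K$, and is not a constant
multiple of an $m$-th power, the bound states that
\begin{equation}\label{weil}
\Bigl|\sum_{b\in\F_q}\psi(\Nm(u(b)))\Bigr|\le(R-1)\sqrt q
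\le(p-2)\sqrt q.
\end{equation}
If one of our two values were zero then $u$ would have two distinct
roots, and could not be a constant multiple of a $(p-1)$-th power.
With $m=p-1$ the sum would have modulus at least $q-p+1$,
contradicting (\ref{weil}). The two values therefore have a ratio
$\theta\in\F_p^*$, of order $e\ge2$ say.

If $e<p-1$, a character of order $(p-1)/e$ is trivial at $\theta$ and
produces a sum of modulus $q$. It follows that $u$ is a constant
multiple of $v^{(p-1)/e}$ for some monic $v\in\F_q[X]$ of degree at
most $e$. This is trivially true for $e=p-1$ as well. In particular
$R\le e$. Now take $\psi$ with $\psi(\theta)=\exp(2\pi i/e)$. The
summand takes two different non-zero values, so (\ref{weil}) applies,
and it yields $q\cos(\pi/e)\le(e-1)\sqrt q$. Hence
\[p\cos(\pi/e)\le e-1.\]
This fails for $e=3$, since then $p\ge7$. It also fails for $e\ge4$,
since then $p\cos(\pi/e)\ge(e+1)(1-\pi^2/(2e^2))>e-1$. Thus $e=2$. As
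$v$ is non-constant and has no root in $\F_q$, it takes the form
$(X-\alpha)^2-\nu\beta^2$ with $\beta\ne0$. Finally $\Nm(u(b))$ is a
constant multiple of $v(b)^{(q-1)/2}$, whence $S=\alpha+\beta S_\ep$
for one of the two signs $\ep$. This proves Lemma \ref{boundary}, and
with it Theorem \ref{main}.
\bigskip

For the remaining theorems we use the reduction process from the proof
of \cite[Theorem 3]{HB}, keeping track of its effect over extension
fields. Let $V=V_0$ be the zero set of $\Bf$ in $K^n$. We obtain
$V_{i+1}$ from $V_i$ by replacing each irreducible component by the
intersection of its conjugates over $\F_q$. Components of $V_i$ which
are not defined over $\F_q$ have dimension at most $n-i$. Hence every
component of $V^*:=V_{n+1}$ is defined over $\F_q$. By B\'ezout's
inequality there is a $B=B(n,d)$ bounding the sum of the degrees of
the components of each $V_i$, and hence the number of conjugates of
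any component. If $l=1$, or if $l$ is a prime exceeding $B$, the
$q^l$-th power map permutes these conjugates transitively. An
$\F_{q^l}$-point on one of them then lies on all. For such $l$ we
therefore have
\begin{equation}\label{ext}
V(\F_{q^l})=V^*(\F_{q^l}).
\end{equation}

To prove Theorem \ref{prime} we take $C(d)\ge\max(9,2d+1)$, so that
exceptional sets cannot occur. By Theorem \ref{main} we may suppose
that $q=p$ is prime. By Lemma \ref{lift} it is then enough to derive a
contradiction when $n=d$ and $2\le N\le p-2$, with $p$ large in terms
of $d$. The Lang--Weil estimate \cite{LW} shows that $V^*$ has no
component of dimension $2$ or more, and at most one of dimension $1$.
Such a component cannot be a line or a conic, since these have at
least $p-1$ affine points over $\F_p$. Hence $V^*$ meets any line or
plane conic in at most $2B$ points.

We now fix $p$ and regard $\Bf$ as a system over $\F_{p^l}$, for a
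large prime $l$. By (\ref{ext}) and the Lang--Weil estimate, its zero
set $Z_l$ satisfies $2\le\# Z_l\le p^l+O(p^{l/2})$. The functional
$\lambda$ is the same over both fields. By (\ref{i3}) with $h=1$ we
have $\lambda(g)=\sigma\sum_{\z\in Z}g(\z)$ on $P_{p-2}$, and this is
not identically zero since $s(Z)<N\le p-2$. Thus Lemma \ref{reg}
applies over $\F_{p^l}$, and gives $s(Z_l)>k:=(p^l-p)/2-1$. For large
$l$ we have $\# Z_l<3k$ and $k>2B$. Lemma \ref{cou} then produces more
than $2B$ points of $V^*$ on a line or conic. This contradiction
establishes Theorem \ref{prime}.

Finally, for Theorem \ref{geom}, there is nothing to prove if
$\dim V^*>n-d$. Otherwise (\ref{ext}) gives
$0<\# V(\F_{q^l})\ll q^{l(n-d)}$ as $l$ tends to infinity through the
primes. Theorem \ref{main}, applied over $\F_{q^l}$, then shows that
$V(\F_{q^l})$ is a linear space of dimension $n-d$ for every large
prime $l$. In particular $\dim V^*=n-d$. Moreover this linear space is
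stable under the $q$-th power map, and so is defined over $\F_q$. Its
set of $\F_q$-points, which is $Z$, is therefore a linear space of
dimension $n-d$, as required.

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, Zeroes of polynomials over finite fields,
{\em Amer. J. Math.}, 86 (1964), 255--261.

\bibitem{BK} M. Brion and S. Kumar, {\em Frobenius splitting methods
in geometry and representation theory}, (Birkh\"auser, Boston, 2005).

\bibitem{Chev} C. Chevalley, D\'emonstration d'une hypoth\`ese de
M. Artin, {\em Abh. Math. Sem. Univ. Hamburg}, 11 (1935), 73--75.

\bibitem{CGS} P.L. Clark, T. Genao and F. Saia, Chevalley--Warning at
the boundary, {\em Expo. Math.}, 39 (2021), 604--623.

\bibitem{Cou} A. Couvreur, The dual minimum distance of
arbitrary-dimensional algebraic-geometric codes, {\em J. Algebra},
350 (2012), 84--107; arXiv:0905.2345.

\bibitem{HB} D.R. Heath-Brown, A note on the Chevalley--Warning
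theorems, {\em Russian Math. Surveys}, 66 (2011), 427--436;
arXiv:1009.3764.

\bibitem{Katz} N.M. Katz, Une formule de congruence pour la fonction
$\zeta$, {\em SGA 7 II}, Expos\'e XXII, Lecture Notes in Math., 340,
(Springer, Berlin, 1973).

\bibitem{Kn} A. Knutson, Frobenius splitting, point-counting, and
degeneration, arXiv:0911.4941.

\bibitem{LW} S. Lang and A. Weil, Number of points of varieties in
finite fields, {\em Amer. J. Math.}, 76 (1954), 819--827.

\bibitem{LP} D.B. Leep and R.L. Petrik, Further improvements to the
Chevalley--Warning theorems, arXiv:2207.04114.

\bibitem{LN} R. Lidl and H. Niederreiter, {\em Finite fields}, 2nd
edition, (Cambridge University Press, Cambridge, 1997).

\bibitem{Warn} E. Warning, Bemerkung zur vorstehenden Arbeit von Herrn
Chevalley, {\em Abh. Math. Sem. Univ. Hamburg}, 11 (1935), 76--83.

\end{thebibliography}

\end{document}
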